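\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf The Non-Compact $O(n,1)$ Model on the Bethe Lattice\\
beyond the Replica Limit: Critical Behaviour for All $n<1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine rigorously the transition point and the critical behaviour of the $O(n,1)$ vector model on the Bethe lattice for every real $n<1$. The essential singularity of the Anderson transition persists for $-1<n<1$, where we obtain its exact constant and power prefactors. At $n=-1$ the constant is halved. For $n<-1$ the transition point obeys a different equation and the order parameter vanishes as a power. The exponent is $1/(|n|-1)$ for $-3<n<-1$ and $1/2$ for $n<-3$, with a logarithm at $n=-3$. Below the Bethe transition point, correlations decay exponentially on every graph of the same maximal coordination number.
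\end{abstract}

\section{Introduction}

Bosonic replicas turn the localization problem into a $\sigma$-model with non-compact symmetry. On the Bethe lattice the Anderson transition is marked by essential singularities in place of power laws \cite{EZ}. Gruzberg and Mirlin \cite{GM} traced this behaviour to the simplest such model, with spins on the hyperboloid $O(n,1)/O(n)$. By stability analysis and asymptotic matching they found a transition for $0\le n<1$. They also showed that the limit $n\to0$ gives Zirnbauer's $H^{2|2}$ model \cite{Z91}.

Later rigorous work has concentrated on special values of $n$. The case $n=0$ is related to a reinforced random walk \cite{ST}, whose transition point on trees was found by Basdevant and Singh \cite{BS}. Poudevigne--Auboiron and Wildemann \cite{PW} proved that the transverse fluctuation at distance $\eps$ above this point lies between $e^{c/\sqrt\eps}$ and $e^{C/\sqrt\eps}$, with unmatched constants. The localized side was recently reanalysed in Ref.~\cite{RTV}. The values $n=2-2N$ give Crawford's $H^{2|2N}$ models \cite{Cr}. Among them $n=-2$ is the arboreal gas \cite{AG}, which was solved on trees in Ref.~\cite{ERX}. For general $N\ge2$, exponential decay on $\mathbb Z^d$ was proved in Ref.~\cite{DDF} for couplings $J\le{\rm const}/N$. We know of no proof of the critical behaviour on the Bethe lattice for $n\ne0,-2$.

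Here we treat the whole half-line $n<1$. Let $m+1\ge3$ be the coordination number, and put
\[
a=\frac{1-n}{2},\qquad \alpha=\min(a,1).
\]
We prove that the transition takes place at the unique root $J_c$ of
\begin{equation}\label{Jc}
m\,K_{a-\alpha}(J_c)=K_a(J_c).
\end{equation}
For $n\ge-1$ this is the equation of Ref.~\cite{GM}, while for $n<-1$ it has a strictly smaller root. As $\eps=J-J_c\downarrow0$, the symmetry breaking scale $A$, the order parameter $\la\sigma\ra$ and the spin stiffness $\rho_s$ behave as follows:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & A & \la\sigma\ra & \rho_s\\ \hline
-1<n<1 & e^{b/\sqrt\eps} & A^{n} & \eps^{-3/2}A^{-1}\\
n=-1 & e^{b/(2\sqrt\eps)} & \eps^{-1}A^{-1} & \eps^{-1/2}A^{-1}\\
-3<n<-1 & \eps^{-1/(|n|-1)} & A^{-1} & A^{-1}\\
n=-3 & (|\ln\eps|/\eps)^{1/2} & A^{-1} & A^{-1}\\
n<-3 & \eps^{-1/2} & A^{-1} & A^{-1}
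\end{array}
\end{equation}
Each entry holds up to a factor that \emph{converges} to a finite positive limit depending only on $n$ and $m$. The constant in the exponent is $b=\pi\sqrt{c_2/c_1}$, where
\begin{equation}\label{c12}
c_1=\frac{d}{dJ}\ln\frac{K_{a-\alpha}(J)}{K_a(J)}\bigg|_{J_c},\qquad
c_2=\frac{1}{2K_0(J_c)}\int_0^\infty u^2e^{-J_c\cosh u}\,du .
\end{equation}
The first row proves, sharpens and extends the predictions of Ref.~\cite{GM}. Apart from the point $n=-2$, the other four rows appear to be new even as predictions.

In Sec.~\ref{s:gen} we turn the self-consistency equation into an equation for a probability law and derive a family of exact identities, which will replace asymptotic matching. Section~\ref{s:susy} makes contact with the supersymmetric models. The transition point is found in Sec.~\ref{s:tr}, and Sec.~\ref{s:dis} bounds the correlator on an arbitrary graph. Section~\ref{s:crit} proves (\ref{table}), together with an equation of state for $n<-1$. Section~\ref{s:disc} discusses the results and their limits. The properties of Bessel functions that we use are collected in the Appendix.

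\section{$O(n,1)$ model: general equations}\label{s:gen}

The spins $\bn=(\sigma,\boldsymbol\pi)$ obey $\bn\cdot\bn=\sigma^2-\boldsymbol\pi^2=1$, and
\[
{\cal H}=J\sum_{\la ij\ra}\bn_i\cdot\bn_j+H\sum_i\sigma_i,\qquad J>0,\quad H\ge0 .
\]
Write $k_s(x)=x^sK_s(x)$. For a future timelike vector $\mathbf v$,
\begin{equation}\label{rule}
\int d\bn\,e^{-\mathbf v\cdot\bn}=\frac{k_a(\sqrt{\mathbf v\cdot\mathbf v})}{k_a(J)}
=\frac1{2k_a(J)}\int_0^\infty dt\;t^{a-1}e^{-t/2-\mathbf v\cdot\mathbf v/2t}.
\end{equation}
For integer $n\ge1$ this is the invariant integral. For real $n>0$ it agrees with the radial kernel of Ref.~\cite{GM}, as one sees by expanding the Bessel function in that kernel. For $n\le0$ it defines the analytic continuation.

A branch of the Bethe lattice contributes a factor $P$ that obeys
\begin{equation}\label{main}
P(\bn)=\int d\bn'\,e^{-J\bn\cdot\bn'-H\sigma'}P^m(\bn').
\end{equation}
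We consider functions $P={\rm const}\cdot\E e^{-x\sigma}$, where $x\ge0$ is a random variable with law $\mu$. Let $x_1,x_2,\dots$ be independent copies of $x$, and put
\[
X=H+x_1+\dots+x_m,\qquad Y=X+x_{m+1}.
\]
Let $\xi>0$ be independent of them, with density and moments
\begin{equation}\label{xi}
\frac{\xi^{-a-1}e^{-J(\xi+1/\xi)/2}}{2K_a(J)},\qquad
\Lambda(p)\equiv\E\xi^p=\frac{K_{a-p}(J)}{K_a(J)} .
\end{equation}
Setting $t=J/\xi$ in (\ref{rule}) gives
$\int d\bn'e^{-J\bn\cdot\bn'-X\sigma'}=\E_\xi\, e^{-\xi X^2/2J-\xi X\sigma}$.
So the right side of (\ref{main}) is a function of the same kind. Its law $T\mu$ is given by
\begin{equation}\label{T}
\int f\,d(T\mu)=\frac{\E\,Qf(X)}{z},\qquad
Qf(X)=\E_\xi\big[e^{-\xi X^2/2J}f(\xi X)\big],\qquad z=\E\,Q1(X)\le1 .
\end{equation}
Once the constant in $P$ is fixed, Eq.~(\ref{main}) reads $\mu=T\mu$. We call its solutions \emph{states}. A state is \emph{ordered} if $H=0$ and $\mu\neq\delta_0$, that is, if $P$ is not constant. A finite branch of depth $l$ has the law $T^l\mu_0$, with $\mu_0=\delta_0$ for a free boundary and $\mu_0=\delta_J$ for boundary spins fixed along the field.

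One-site averages are taken with the weight $e^{-H\sigma}P^{m+1}$, whose integral is $Z$. Differentiating (\ref{rule}) in $\mathbf v$, we find
\begin{equation}\label{obs}
\la\sigma\ra=\frac{\E\,Yk_{a-1}(Y)}{\E\,k_a(Y)},\qquad
\la\pi_1^2\ra=\frac{\E\,k_{a-1}(Y)}{\E\,k_a(Y)} .
\end{equation}
As in Ref.~\cite{GM}, the stiffness of an ordered state is defined through the norm of the Goldstone mode:
\begin{equation}\label{stiff}
\rho_s=\frac{m(m+1)}{m-1}\,\frac{\int d\bn\,P^{m-1}(\pi_1\,dP/d\sigma)^2}{Z\la\sigma\ra}
=\frac{m(m+1)}{m-1}\,\frac{\E\,x_1x_2k_{a-1}(Y)}{\E\,Yk_{a-1}(Y)} .
\end{equation}

Our main tool is Macdonald's product formula (\ref{mac}). It says that $\phi_s(x)=x^aK_s(x)$ is an eigenfunction of $Q$. These functions play the role of the spherical functions of Ref.~\cite{GM}. It follows that every state satisfies, exactly,
\begin{equation}\label{key}
z\,\E\phi_s(x)=\frac{K_s(J)}{K_a(J)}\,\E\phi_s(X),\qquad |{\rm Re}\,s|<a\ \text{ or }\ s=a .
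\end{equation}
For these $s$ the function $\phi_s$ is bounded and continuous on $[0,\infty)$.

As a first application, a state $\mu\ne\delta_0$ has no atom at zero. This is clear for $H>0$. For $H=0$, an atom $q\in(0,1)$ would give $z=q^{m-1}$. Then (\ref{key}) with $s=a$ would imply $\E[k_a(x);x>0]\ge m\,\E[k_a(x);x>0]$, which is impossible. We may therefore define the scale $A$ by
\[
P(A)/P(0)=\E e^{-Ax}=1/2 .
\]

Below, $M_p=\E x^p$. The letters $C$ and $c$ denote positive constants that may change from line to line, and $\simeq$ means that the ratio of the two sides tends to one. We shall use Harris' inequality: an increasing and a decreasing function of independent variables are non-positively correlated.

\section{Supersymmetric versions and the replica limit}\label{s:susy}

Rule (\ref{rule}) defines the model on any finite graph, with couplings $J_{ij}\ge0$ and timelike fields $\mathbf h_i$. Integrating out the spin $i$ produces a variable $t_i>0$ with the weight
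\begin{equation}\label{pivot}
t_i^{a-1}\exp\Big[-\frac{t_i}2-\frac{1}{2t_i}\Big(\mathbf h_i\cdot\mathbf h_i+\sum_jJ_{ij}^2\Big)\Big],
\end{equation}
where $j$ runs over the remaining sites. It also changes their parameters:
\begin{equation}\label{elim}
J_{jl}\to J_{jl}+J_{ij}J_{il}/t_i,\qquad \mathbf h_j\to\mathbf h_j+J_{ij}\mathbf h_i/t_i .
\end{equation}
This is Gaussian elimination, with pivots $t_i$, for the symmetric matrix $\Omega$ with off-diagonal entries $-J_{ij}$ and free diagonal entries $\beta_i$. The map $\beta\mapsto t$ is triangular with unit Jacobian. For any order of elimination, the product of the weights (\ref{pivot}) is therefore
\begin{equation}\label{beta}
\mathbf 1_{\Omega>0}\,(\det\Omega)^{a-1}
\exp\Big[-\frac12{\rm tr}\,\Omega-\frac12\sum_{ij}(\Omega^{-1})_{ij}\,\mathbf h_i\cdot\mathbf h_j\Big]\prod_id\beta_i .
\end{equation}
Two derivatives in the transverse fields, at $\mathbf h_i=(H,\mathbf 0)$ with $H>0$, give
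\begin{equation}\label{green}
\la\pi_{i1}\pi_{j1}\ra=\E\,(\Omega^{-1})_{ij}.
\end{equation}

The substitution $e^{u_i}=H\sum_j(\Omega^{-1})_{ij}$ has $d\beta=\det\Omega\,du$. It turns (\ref{beta}) into
\[
(\det\Omega)^a\exp\Big[-\sum_{\la ij\ra}J_{ij}\cosh(u_i-u_j)-H\sum_i\cosh u_i\Big]\prod_i du_i .
\]
For $n=2-2N$ this is the horospherical measure of the $H^{2|2N}$ model, and (\ref{green}) is its two-point function \cite{Cr,DDF}. In particular the replica limit is $H^{2|2}$. This identification is known in substance. For $a=1/2$ the measure (\ref{beta}) is that of Sabot, Tarr\`es and Zeng \cite{STZ}. Related formulas appear in Ref.~\cite{DNW} for integer $n$, and in Ref.~\cite{LW} for general $a$ on trees.

\section{Ordered phase and transition point}\label{s:tr}

By (\ref{wr}), $\Lambda(\alpha)$ increases from $0$ to $1$ with $J$ and has positive derivative. So Eq.~(\ref{Jc}), which reads $m\Lambda(\alpha)=1$, has one root, and $c_1>0$.

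\begin{theorem}\label{t1}
Let $n<1$. States exist for all $J>0$ and $H\ge0$. An ordered state exists if and only if $J>J_c$. Finite trees have the same threshold: for any $\mu_0$,
\[
\lim_{H\downarrow0}\limsup_{l\to\infty}M_\alpha(T^l\mu_0)=0\quad(J\le J_c),\qquad
\liminf_{H\downarrow0}\liminf_{l\to\infty}M_\alpha(T^l\mu_0)>0\quad(J>J_c).
\]
All states tend weakly to $\delta_0$ as $(J,H)\to(J_c,0)$.
\end{theorem}

\emph{Compactness.} For given $X>0$, the variable $x=\xi X$ in (\ref{T}) has a weight proportional to $x^{-a-1}e^{-\gamma(x+r^2/x)}$, where
\[
\gamma=\frac{J^2+X^2}{2JX}\ge1,\qquad r^2=\frac{J^2X^2}{J^2+X^2}\le J^2 .
\]
Hence the density of $T\mu$, multiplied by $e^{x/2}$, is non-increasing for $x\ge2J$. Every law of the form $T\mu$ thus obeys
\begin{equation}\label{tail}
\Pr(x>2J+t)\le e^{-t/2}\quad(t\ge0),\qquad M_p\le C\,\E[x^p;\,x\le2J+1]\quad(p>0).
\end{equation}
The laws that satisfy the first bound form a convex, weakly compact set $\cal K$. All positive moments are continuous on $\cal K$, and $T$ is jointly continuous in $(\mu,J,H)$. The Schauder--Tychonoff theorem now gives a state.

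\emph{The case $J\le J_c$.} Harris' inequality in the variables $\xi$ and $X$ gives
\begin{equation}\label{harris}
M_p(T\mu)\le\Lambda(p)\,\E X^p\qquad(p>0).
\end{equation}
The inequality is strict unless $X\equiv0$, since it is already strict in $\xi$ at fixed $X>0$. Take $p=\alpha\le1$ and $H=0$. Subadditivity of $x^\alpha$ yields
\begin{equation}\label{strict}
M_\alpha(T\mu)<M_\alpha(\mu)\qquad\text{for }\mu\in{\cal K},\ \mu\ne\delta_0 .
\end{equation}
So there is no ordered state. The last assertion of the theorem follows by compactness.

For finite trees put $\mu_l=T^l\mu_0$ and $M^*=\limsup_{H\downarrow0}\limsup_l M_\alpha(\mu_l)$. Choose a sequence of pairs $(H,l)$ with $H\to0$, along which $M_\alpha(\mu_{l+1})\to M^*$ and $\mu_l$ tends to a law $\mu$ with $M_\alpha(\mu)\le M^*$. At $H=0$ we get $M_\alpha(T\mu)=M^*\ge M_\alpha(\mu)$. By (\ref{strict}), $\mu=\delta_0$ and $M^*=0$.

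\emph{The case $J>J_c$.} We first construct $\delta>0$ and a non-zero function $0\le f(x)\le C\min(x,1)$ such that
\begin{equation}\label{sub}
m\,\frac{Qf(x+r)}{x+r}\ge(1+\delta)\frac{f(x)}{x}\qquad(x>0,\ \ 0\le r\le\delta).
\end{equation}
For $a>1$ take $f=\phi_{a-1}=xk_{a-1}$. Then $Qf=\Lambda(1)f$ with $m\Lambda(1)>1$, and (\ref{sub}) follows because $\ln k_{a-1}$ is uniformly continuous.

For $a\le1$, the operator $x^{-a}Qx^a$ on $L^2(dx/x)$ has the positive symmetric kernel
\[
\frac1{2K_a(J)}\exp\Big[-J\cosh\ln\frac xX-\frac{xX}{2J}\Big].
\]
Its Rayleigh quotient on the indicator of $[R^{-2},R^{-1}]$ tends to $K_0(J)/K_a(J)>1/m$ as $R\to\infty$. For large $R$, its restriction to this interval therefore has a continuous positive eigenfunction $\psi$ with eigenvalue above $1/m$. Take $f=x^a\psi$ on the interval and $f=0$ elsewhere. Then (\ref{sub}) follows from the continuity of $Qf$.

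Put $V(\mu)=\E f(x)$. Since $z\le1$ and $X\ge\sum x_i$,
\[
V(T\mu)\ge\E\,Qf(X)\ge m\,\E\Big[x_1\frac{Qf(X)}X\Big]\ge(1+\delta)\Pr(X-x_1\le\delta)\,V(\mu).
\]
So there is $\delta'>0$ such that $V(T\mu)\ge(1+\delta/2)V(\mu)$ whenever $H\le\delta'$ and $M_\alpha\le\delta'$. On the compact set $\{\mu\in{\cal K},\ M_\alpha\ge\delta',\ 0\le H\le\delta'\}$ the continuous positive function $\E\,Qf(X)$ has a minimum $c_0>0$. Hence
\[
V(T\mu)\ge\min\{c_0,\,(1+\delta/2)V(\mu)\}\qquad(\mu\in{\cal K},\ H\le\delta').
\]
For $H>0$ we have $V(\mu_1)>0$, so $\liminf_lV(\mu_l)\ge c_0$. As $V\le CM_\alpha$, this proves the claim about finite trees. In particular all states with $0<H\le\delta'$ have $M_\alpha\ge c$, and any limit point of them as $H\to0$ is an ordered state. This proves Theorem~\ref{t1}.

\section{Correlators in the disordered phase}\label{s:dis}

The ratio $\Lambda(\alpha)$ also controls correlations in the presence of loops. Let $\chi(h)=k_{a-1}(h)/k_a(h)$, which is $\la\pi_1^2\ra$ for an isolated spin in the field $h$.

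\begin{theorem}\label{t2}
For $n<1$ and $H>0$, on any finite graph with coupling $J$ on its edges,
\begin{equation}\label{saw}
0\le\la\pi_{i1}\pi_{j1}\ra\le\chi(H)\sum_{\gamma:\,i\to j}\Big(\frac{K_{a-\alpha}(J)}{K_a(J)}\Big)^{|\gamma|},
\end{equation}
where the sum runs over self-avoiding paths.
\end{theorem}

Cramer's rule gives $(\Omega^{-1})_{ij}=\sum_\gamma J^{|\gamma|}\det\Omega_{\setminus\gamma}/\det\Omega$, where $\Omega_{\setminus\gamma}$ omits the sites of $\gamma$. Fix a path and number its sites $0,\dots,r$. Eliminate the sites outside the path first, and condition on their pivots. Then eliminate $r,r-1,\dots,0$ in this order. With $\xi_l=J/t_l$ and $\Xi=\xi_1\cdots\xi_r$, the path contributes $\Xi/t_0$.

By (\ref{elim}), all couplings and fields met in this process are increasing functions of $\xi_1,\dots,\xi_r$. Each site $l\ge1$ is coupled to $l-1$ with strength at least $J$, and the final field at site $0$ satisfies $h\ge H\max(1,\Xi)$. Integration over $t_0$ gives a factor $k_a(h)$. By (\ref{pivot}), the conditional law of $\xi_1,\dots,\xi_r$ is therefore a product of the densities (\ref{xi}), multiplied by a decreasing function.

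The conditional mean of $1/t_0$ is $\chi(h)$. The function $h^{1-\alpha}\chi(h)$ is non-increasing (see the Appendix), so
\[
\Xi\,\chi(h)\le\chi(H)\,\Xi\,\max(1,\Xi)^{\alpha-1}\le\chi(H)\,\Xi^\alpha .
\]
By Harris' inequality the mean of $\Xi^\alpha$ is at most $\Lambda(\alpha)^r$. This proves (\ref{saw}).

Suppose that all degrees are at most $m+1$ and $J<J_c$. Then the correlator, summed over all sites at distance $r$ from $i$, is at most $C\chi(H)\,[m\Lambda(\alpha)]^r$, uniformly in the graph. For $|n|<1$ we have $\chi(H)\simeq CH^{-n-1}$ as $H\to0$. This power of $H$ and this decay rate are those predicted for the Bethe lattice in Ref.~\cite{GM}.

For $n<-1$ we have $\chi\le\chi(0)=1/(|n|-1)$ and $\Lambda(1)=J\chi(J)$. Thus the $H^{2|2N}$ model on $\mathbb Z^d$, $N\ge2$, has exponential decay, uniformly in $H$, whenever
\[
J<\frac{2N-3}{2d-1}.
\]
This enlarges the range $J\le{\rm const}/N$ of Ref.~\cite{DDF} by a factor of order $N^2$. Inequality (\ref{saw}) is an analogue of Fisher's bound for the Ising model \cite{Fi}. The path expansion was used for $n=0$ in Refs.~\cite{DS,CZ}. For $n=-2$ the weight $J/(1+J)$ is known from comparison with percolation \cite{AG}.

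\section{Ordered phase close to the transition}\label{s:crit}

\begin{theorem}\label{t3}
For any choice of ordered states with $\eps\downarrow0$, the asymptotics {\rm(\ref{table})} hold. For $|n|<1$ one also has $\la\pi_1^2\ra\simeq CA^{n+1}$. For $n<-1$, all states $\mu\neq\delta_0$ obey, as $(\eps,H)\to(0,0)$,
\begin{equation}\label{eos}
(1+o(1))\,H+(1+o(1))\,mc_1\eps\,y=C\times
\begin{cases}y^{|n|},&-3<n<-1,\\ y^3\ln(1/y),&n=-3,\\ y^3,&n<-3,\end{cases}
\end{equation}
where $y=\E x\simeq\frac{|n|-1}{m+1}\la\sigma\ra$ and $C>0$ depends only on $n$ and $m$.
\end{theorem}

Throughout this section we consider a sequence of states $\mu\ne\delta_0$ with $(J,H)\to(J_c,0)$, and we take $H=0$ if $a\le1$. By Theorem~\ref{t1}, $\mu\to\delta_0$, $z\to1$ and $A\to\infty$. All bounds are meant far enough along the sequence.

\subsection{The scaling limit}

If the factor $e^{-\xi X^2/2J}$ and the field are dropped, the equation at $J_c$ becomes
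\begin{equation}\label{smooth}
W\overset{d}{=}\xi\,(W_1+\dots+W_m).
\end{equation}
We use the following theorem of Durrett and Liggett \cite{DL}. Let $\xi_1,\dots,\xi_m$ be positive, possibly dependent weights, with non-lattice logarithms and a finite moment of order above one. Suppose that $\sum\E\xi_i^\alpha=1$ and $\sum\E\xi_i^\alpha\ln\xi_i\le0$ for some $\alpha\in(0,1]$. Then $W\overset{d}{=}\sum\xi_iW_i$ has a non-zero solution $W\ge0$, unique up to a scale factor.

These conditions hold for $\xi_i=\xi$ at $J_c$, since $\Lambda$ has its minimum at $p=a\ge\alpha$. An atom $q$ of $W$ at zero obeys $q=q^m$, so $W>0$. We fix the scale by $\E e^{-W}=1/2$.

\begin{lemma}\label{l1}
Let $p_*=a$ for $a\le1$ and $p_*=|n|=2a-1$ for $a>1$. Then $w=Ax$ converges in law to $W$, $AH\to0$, and $\E w^p$ stays bounded for every real $p<p_*$.
\end{lemma}

Fix $p\in(0,a)$ if $a\le1$, and $p\in(1,p_*)$ if $a>1$. We first show that
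\begin{equation}\label{rh}
M_p+H^p\le CM_{p/2}^2 .
\end{equation}
Put $\Sigma_p=\sum_{i<j\le m}(x_ix_j)^{p/2}$. It bounds the sum of $x_i^p$ over all but the largest $x_i$, and $\E\Sigma_p=CM_{p/2}^2$.

For $a\le1$ take $s=a-p$, so that $\phi_s=x^pk_s$. We have $X^p\ge\sum x_i^p-\Sigma_p$. Also, $\ln k_s$ is uniformly continuous, and $X-x_1$ is independent of $x_1$ and tends to zero in probability. Hence
\[
\E\phi_s(X)\ge m(1-o(1))\,\E\phi_s(x)-CM_{p/2}^2 .
\]
Since $m\Lambda(p)>1$ at $J_c$, identity (\ref{key}) gives $\E\phi_s(x)\le CM^2_{p/2}$. By (\ref{tail}), $M_p\le C\E\phi_s(x)$, and (\ref{rh}) follows.

For $a>1$ we have $m\Lambda(p)<1$ at $J_c$, because $|a-p|<a-1$. Insert the bound
\[
X^p\le(1+\delta)\sum x_i^p+C_\delta(H^p+\Sigma_p)
\]
into (\ref{harris}), with small $\delta$. This gives $M_p\le C(H^p+M_{p/2}^2)$. Moreover $M_{p/2}\ge H^{p/2}\,\E\,\xi^{p/2}e^{-\xi X^2/2J}\ge cH^{p/2}$, and (\ref{rh}) follows again.

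Put $\ell=M_{p/2}^{2/p}$. By (\ref{rh}), any subsequence has a further one along which $H/\ell\to h$ and $x/\ell\to W'$ in law, with $\E W'^{\,p/2}=1$. Equation (\ref{T}) gives $W'\overset{d}{=}\xi(h+\sum W'_i)$. For $a>1$ the mean of $W'$ is finite and $m\Lambda(1)=1$, which forces $h=0$. So in all cases $W'$ is a positive multiple of $W$, and $A\ell$ has a finite positive limit. This proves the lemma except for the negative moments.

For these let $q>0$ and $B_R=\E\min(w^{-q},R)$. By (\ref{T}), for any $t>0$,
\[
B_R\le z^{-1}\,\E\max(1,\xi^{-q})\;\E\min\big((w_1+w_2)^{-q},R\big)\le C\big[t^{-q}+\Pr(w\le t)\,B_R\big].
\]
Since $W>0$, we can fix $t$ such that eventually $C\Pr(w\le t)\le1/2$. Then $B_R\le2Ct^{-q}$ for all $R$, which completes the proof.

\subsection{The range $-1\le n<1$}

Here $0<a\le1$ and $H=0$. Write $\Delta f=\sum_{i\le m}f(x_i)-f(X)$. If $f(0)=0$ and $|f'(x)|\le x^{p-1}$ with $0<p\le2$, then
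\begin{equation}\label{defect}
|\Delta f|\le C\Sigma_p,\qquad\text{and hence}\qquad \E|\Delta f|\le CA^{-p}\quad\text{if }p<2a .
\end{equation}
Indeed, let $x_1$ be the largest variable. Then $|f(X)-f(x_1)|\le Cx_1^{p-1}\sum_{j>1}x_j\le C\Sigma_p$, and $\sum_{j>1}|f(x_j)|\le\Sigma_p/p$. The bound on the mean follows from Lemma~\ref{l1}.

Put $F(\tau)=\E\phi_{i\tau}(x)$, $G(\tau)=\E\Delta\phi_{i\tau}$ and $\Lambda_\tau=K_{i\tau}(J)/K_a(J)$. These are analytic for $|{\rm Im}\,\tau|<a$, and (\ref{key}) becomes
\begin{equation}\label{FG}
(m\Lambda_\tau-z)\,F(\tau)=\Lambda_\tau\,G(\tau).
\end{equation}
The function $F$ depends on the whole tail of $\mu$. By (\ref{defect}), however, $G$ is controlled by the region $x\sim1/A$, where the limit law is known. We shall find a zero of $G$ at which $F\ne0$.

\emph{A zero of $G$.} Let $d(\nu)=\E[\sum w_i^\nu-(\sum w_i)^\nu]$, with sums over $i\le m$. By (\ref{defect}) and Lemma~\ref{l1}, the integrand is uniformly integrable for $0<{\rm Re}\,\nu<2a$. So $d$ converges, locally uniformly in this strip, to the function $d_*$ built in the same way from $W$. For $a<1$ we have $d_*(a)>0$. For $a=1$ we have $d(1)=0$ and $d_*'(1)=\E\sum_i W_i\ln(W_i/\sum_j W_j)<0$.

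Insert the expansion (\ref{small}) into $G$, and bound the remainder by (\ref{defect}) with $p=3a/2$. Uniformly for complex $|\tau|\le a/4$,
\[
A^aG(\tau)=\frac{g(\tau)A^{i\tau}-g(-\tau)A^{-i\tau}}{2i\tau}+O(A^{-a/2}),\qquad
g(\tau)=2^{i\tau}\,\Gamma(1+i\tau)\,d(a-i\tau).
\]
Write $g=Be^{i\tau\theta}$ for $a<1$, and $g=i\tau Be^{i\tau\theta}$ for $a=1$. In a fixed small disc the functions $B(\tau)$ and $\theta(\tau)$ are even, analytic and real on the real axis, and they converge uniformly. Let $B_*>0$ and $\theta_*$ be the limits of their values at $\tau=0$. With $L=\ln A$,
\begin{equation}\label{G}
A^aG(\tau)=O(A^{-a/2})+B(\tau)\times
\begin{cases}\tau^{-1}\sin\big[\tau(L+\theta(\tau))\big],&a<1,\\ \cos\big[\tau(L+\theta(\tau))\big],&a=1.\end{cases}
\end{equation}
The error is exponentially small in $L$. By the intermediate value theorem, $G$ has a real zero $\lambda$ with
\begin{equation}\label{lam}
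\frac\omega\lambda=L+\theta_*+o(1),\qquad
\omega=\begin{cases}\pi,&a<1,\\ \pi/2,&a=1.\end{cases}
\end{equation}

\emph{Positivity of $F(\lambda)$.} At $\tau=\lambda$ the first term of (\ref{small}) equals
\[
|\Gamma(1+i\lambda)|\,\lambda^{-1}\sin\big[\lambda\big(\ln(2/x)-\gamma_E+O(\lambda^2)\big)\big],
\]
where $\gamma_E$ is Euler's constant. By (\ref{lam}) it exceeds $1$ for $C/A\le x\le c$, if $C$ is large and $c$ is small. The remainder is less than $1$ there. Since also $K_{i\lambda}(x)>0$ for $x\ge\lambda$, we get $K_{i\lambda}(x)>0$ for all $x\ge C/A$. For $w<C$, the bound $|xK'_{i\lambda}(x)|\le1$ then gives $K_{i\lambda}(w/A)\ge-\ln(C/w)$. Thus $w^aK_{i\lambda}(w/A)$ is uniformly bounded below.

By the same formula, locally uniformly in $w>0$, the function $K_{i\lambda}(w/A)$ tends to $\ln w+{\rm const}$ if $a<1$, and to $+\infty$ if $a=1$. For $a<1$ we have $\E W^a=\infty$, since otherwise (\ref{smooth}) would give $\E W^a<m\Lambda(a)\E W^a=\E W^a$. In both cases Fatou's lemma yields
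\[
A^aF(\lambda)=\E\,w^aK_{i\lambda}(w/A)\to+\infty .
\]

\emph{The scale $A$.} Equation (\ref{FG}) now forces $m\Lambda_\lambda=z$. On the right, $1-z\le C\E X^{a/2}\le CA^{-a/2}=O(\lambda^4)$. On the left, $m\Lambda_\lambda=1+c_1\eps-c_2\lambda^2+O(\eps^2+\lambda^4)$. Hence $c_2\lambda^2=c_1\eps+O(\eps^2)$, and (\ref{lam}) gives
\begin{equation}\label{A}
\ln A=\omega\sqrt{\frac{c_2}{c_1\eps}}-\theta_*+o(1).
\end{equation}

Next put $\tau=\lambda t$ in (\ref{FG}) and (\ref{G}), and use $m(\Lambda_{\lambda t}-\Lambda_\lambda)/\lambda^2\to c_2(1-t^2)$. We obtain
\begin{equation}\label{F}
\lambda^3A^aF(\lambda t)\to\frac{B_*}{mc_2}\,\frac{\sin\pi t}{t(1-t^2)}\quad(a<1),\qquad
\lambda^2AF(\lambda t)\to\frac{B_*}{mc_2}\,\frac{\cos(\pi t/2)}{1-t^2}\quad(a=1).
\end{equation}
The convergence is uniform on each circle $|t|=R>1$, and so inside it by the maximum principle.

\emph{The order parameter.} For $a<1$ we have $k_{a-1}(Y)=Y^{-n-1}k_{1-a}(Y)$, with $k_{1-a}$ bounded and continuous. Since $-n<a$, Lemma~\ref{l1} applies in (\ref{obs}) and gives
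\[
\la\sigma\ra\simeq A^n\,\frac{k_{1-a}(0)}{k_a(0)}\;\E(W_1+\dots+W_{m+1})^{-n}.
\]
In the same way $\la\pi_1^2\ra\simeq CA^{n+1}$.

For $a=1$ and real $\tau$, the bound $|xK_{i\tau}'(x)|\le1$ gives
\begin{equation}\label{a1}
\E|\Delta\phi_{i\tau}|\le\E\sum_ix_i\ln(X/x_i)\le\E\sum_{i\ne j}\sqrt{x_ix_j}\le C/A .
\end{equation}
The same holds with $m+1$ variables. So $\E\,YK_0(Y)=(m+1)F(0)+O(1/A)$, and (\ref{F}) gives $\la\sigma\ra\simeq C/(\eps A)$.

\emph{The stiffness.} We need $I=\E\,x_1x_2k_{a-1}(Y)$. Let $I'$ be the same average with $Y$ replaced by $Y'=x_1+x_2$. Since $0\le-k_{a-1}'(x)\le Cx^{2a-3}$,
\[
0\le k_{a-1}(Y')-k_{a-1}(Y)\le CY'^{\,2a-2}\ln\frac{Y}{Y'}\le CY'^{\,3a/2-2}(Y-Y')^{a/2}.
\]
Using $Y'\ge\sqrt{x_1x_2}$, we get $|I-I'|\le CM_{3a/4}^2M_{a/2}\le CA^{-2a}$. Formula (\ref{index}) with $\nu=1-a$ gives
\[
I'=C\int_0^\infty\kappa(\tau)F(\tau)^2\,d\tau,\qquad \kappa(\tau)=\tau\sinh(\pi\tau)\,|\Gamma(1-a+i\tau)|^2 .
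\]
The weight $\kappa$ grows at most polynomially, so the exchange of integrals is justified by (\ref{bounds}). For $a<1$ it is $\simeq C\tau^2$ at small $\tau$, and for $a=1$ it equals $\pi$.

Consider $\tau\ge R\lambda$ with large $R$. By (\ref{K}), $\Lambda_0-\Lambda_\tau\ge c\min(\tau^2,1)$ and $\Lambda_0-\Lambda_\lambda\le C\lambda^2$. Hence $|m\Lambda_\tau-z|\ge c\min(\tau^2,1)$. By (\ref{bounds}), $|\Lambda_\tau|\le Ce^{-\tau}$ and $|\phi_{i\tau}'(x)|\le(1+1/\tau)x^{a-1}$, so (\ref{defect}) gives $|G|\le C(1+1/\tau)A^{-a}$. For $a=1$ we use (\ref{a1}) instead. In both cases $\kappa F^2\le CA^{-2a}\tau^{-4}$, and this region contributes at most $CA^{-2a}(R\lambda)^{-3}$.

For $\tau\le R\lambda$ we use (\ref{F}). Letting $R\to\infty$, we find $I\simeq I'\simeq CA^{-2a}\lambda^{-3}$ for all $a\le1$. By (\ref{stiff}), $\rho_s\simeq CA^{n-1}\eps^{-3/2}/\la\sigma\ra$. This completes the first two rows of (\ref{table}).

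\subsection{The range $n<-1$}

Now $p_*=|n|>1$. By Lemma~\ref{l1}, $y=\E x\simeq\E W/A$ and $H=o(y)$. Since $k_{a-1}$ is bounded and continuous, (\ref{obs}) and (\ref{stiff}) give
\[
\la\sigma\ra\simeq\frac{m+1}{|n|-1}\,y,\qquad \rho_s\simeq\frac{m}{m-1}\,y .
\]
It remains to prove (\ref{eos}), because at $H=0$ it yields the last three rows of (\ref{table}). Put $U_i=W_i/\E W$ and $S=U_1+\dots+U_m$. Recall that $m\Lambda(1)=1+c_1\eps+O(\eps^2)$.

\emph{The case $1<|n|\le3$.} Write $f(x)=\phi_{a-1}(x)/k_{a-1}(0)=x-v(x)$. Identity (\ref{key}) with $s=a-1$ reads
\begin{equation}\label{bal}
f(H)+\frac{m\Lambda(1)-z}{\Lambda(1)}\,\E f(x)=\E\Big[v(X)-v(H)-\sum_{i\le m}v(x_i)\Big].
\end{equation}
From $k_{a-1}'=-xk_{a-2}$ we find, as $x\to0$,
\[
v(x)\simeq2^{1-|n|}\frac{\Gamma(2-a)}{\Gamma(a)}\,x^{|n|}\quad(|n|<3),\qquad
v(x)\simeq\frac{x^3}2\ln\frac1x\quad(|n|=3).
\]
The same formula gives $0\le v'(x)\le Cx^{|n|-1}$ for all $x$, with an extra factor $\ln(e+1/x)$ when $|n|=3$. So the function $t\mapsto v(yt)/v(y)$ tends to $t^{|n|}$ locally uniformly, and its derivative is at most $C(1+t)^{|n|-1}$.

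Divide the bracket in (\ref{bal}) by $v(y)$ and separate the largest variable, as in (\ref{defect}). The result is at most $C\sum_{i\ne j}(1+w_i)^{|n|-1}w_j$ in absolute value, where $0\le i,j\le m$ and $w_0=AH$. By independence and Lemma~\ref{l1}, this is bounded in $L^{1+\delta}$ for some $\delta>0$. The right side of (\ref{bal}) is therefore
\[
\simeq v(y)\;\E\Big[S^{|n|}-\sum_iU_i^{|n|}\Big],
\]
and the expectation is finite and strictly positive.

On the left, $f(H)=(1+o(1))H$ and $\E f(x)\simeq y$. Also $1-z\le C\E X^p\le Cy^p$ for all $0<p\le2$ with $p<|n|$, so $(1-z)y=o(v(y))$. This proves (\ref{eos}).

\emph{The case $|n|>3$.} Equation (\ref{T}) with $f(x)=x$ can be written as
\[
\Lambda(1)(H+my)-y=\E\big[(\xi X-y)(1-e^{-\xi X^2/2J})\big].
\]
Now $X/y$ is bounded in $L^{3+\delta}$, and $\E\,\xi S=1$ at $J_c$. So the right side is $\simeq y^3\,{\rm Cov}(\xi S,\xi S^2)/2J_c$. Both arguments of the covariance increase strictly with $\xi$ and $S$, so it is positive. This gives (\ref{eos}) and completes the proof of Theorem~\ref{t3}.

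As a check, take $n=-2$. The identities (\ref{key}) with $s=1/2$ and $s=3/2$ then close on $P(1)$ and $P'(1)$. For an ordered state they give $-mP'(1)/P(1)=(m-1)J-1$. Our general formulas give $J_c=1/(m-1)$, $c_1=(m-1)^2/m$, $v(y)\simeq y^2$ and $\E[S^2-\sum U_i^2]=m(m-1)$. Hence $my\simeq(m-1)\eps$, in agreement. This $J_c$ is the threshold of the arboreal gas \cite{ERX}.

\section{Discussion}\label{s:disc}

We have found that the critical behaviour of the Anderson transition occupies exactly the interval $|n|<1$, with the replica limit at its centre. The five regimes can be read off from the equation $m\Lambda(p)=1$ at $J_c$. For $n\ge-1$ it has a double root $p=a$, which splits into a complex pair in the ordered phase. The resulting condition $\lambda\ln A\approx\pi$ is the one proposed in Refs.~\cite{EZ,GM}. It is also familiar from fronts with a cutoff and from branching processes with absorption \cite{BD}. Identity (\ref{FG}) makes it exact. At $n=-1$ the function $x^a$ is additive, the sine in (\ref{G}) becomes a cosine, and $\pi$ is replaced by $\pi/2$.

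For $n<-1$ the roots are $1$ and $|n|$. The first fixes the transition point. The second limits the moments of the scaling law, so that a cubic term of Landau type appears only for $|n|>3$. In particular, among the $H^{2|2N}$ models the order parameter exponent is $1$ for $N=2$ and $1/2$ for all $N\ge3$. For $N=3$, Eq.~(\ref{Jc}) reads $(m-1)J_c^2+(m-3)J_c=3$.

Like Ref.~\cite{GM}, Theorem~\ref{t3} describes the Bethe lattice through the self-consistency equation. It holds for every state, with the same amplitudes. We have not proved that the ordered state is unique at fixed $J>J_c$, or that the finite-tree iteration converges to a fixed point. For finite trees we have proved only that the threshold is the same. Theorem~\ref{t2} is an upper bound and does not capture the factor $r^{-3/2}$ predicted in Ref.~\cite{GM}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

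The Macdonald function is
\begin{equation}\label{K}
K_s(x)=\int_0^\infty e^{-x\cosh u}\cosh(su)\,du .
\end{equation}
For real $s$ it increases with $|s|$. One has $k_s'=-xk_{s-1}$. For $s>0$, the function $k_s$ decreases from $k_s(0)=2^{s-1}\Gamma(s)$, and $(\ln k_s)'\to-1$ at infinity. So $\ln k_s$ is uniformly continuous on $[0,\infty)$.

Bessel's equation gives, for $0\le s<s'$,
\begin{equation}\label{wr}
xK_{s'}^2\,\frac{d}{dx}\frac{K_s}{K_{s'}}=(s'^2-s^2)\int_x^\infty K_s(t)K_{s'}(t)\,\frac{dt}t>0 .
\end{equation}
The ratio $K_s/K_{s'}$ tends to $0$ as $x\to0$ and to $1$ as $x\to\infty$.

The function $h^{1-\alpha}\chi(h)$ is non-increasing. For $a\ge1$ it is the mean of $1/t$ with the weight $t^{a-1}e^{-t/2-h^2/2t}$, which decreases with $h$. For $a<1$ it equals $h^{-a}\varrho$, where $\varrho=K_{1-a}/K_a$. If $a\le1/2$, then $\varrho$ is non-increasing by (\ref{wr}). If $a>1/2$, then $\varrho<1$, and the logarithmic derivative of $h^{-a}\varrho$ is $\varrho-1/\varrho-(1-a)/h<0$.

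We use two classical integrals \cite{GR}. The first holds for complex $s$, and the second for $\nu\ge0$:
\begin{equation}\label{mac}
\frac12\int_0^\infty\exp\Big[-\frac12\Big(\frac{JX}x+\frac{Jx}X+\frac{xX}J\Big)\Big]K_s(x)\,\frac{dx}x=K_s(J)K_s(X),
\end{equation}
\begin{multline}\label{index}
\int_0^\infty\tau\sinh(\pi\tau)\,|\Gamma(\nu+i\tau)|^2K_{i\tau}(x)K_{i\tau}(x')\,d\tau\\
=2^{\nu-1}\pi^{3/2}\,\Gamma(\nu+\tfrac12)\Big(\frac{xx'}{x+x'}\Big)^{\nu}K_\nu(x+x').
\end{multline}

For $\tau>0$,
\begin{equation}\label{bounds}
|K_{i\tau}(x)|\le\frac1\tau,\qquad |K_{i\tau}'(x)|\le K_1(x)\le\frac1x,\qquad |K_{i\tau}(x)|\le e^{-\tau}K_0(x\cos1).
\end{equation}
These follow from (\ref{K}) by integration by parts, by differentiation, and by the shift $u\to u+i$ in the integral over the whole line. Bessel's equation $(x\partial_x)^2K_{i\tau}=(x^2-\tau^2)K_{i\tau}$ and the decay at infinity show that $K_{i\tau}(x)>0$ for $x\ge\tau$.

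Finally, let $0<a\le1$. For complex $|\tau|\le a/4$ and all $x>0$,
\begin{equation}\label{small}
K_{i\tau}(x)=\frac{\Gamma(1+i\tau)(2/x)^{i\tau}-\Gamma(1-i\tau)(2/x)^{-i\tau}}{2i\tau}+r_\tau(x),\qquad
|r_\tau|+|xr_\tau'|\le Cx^{a/2}.
\end{equation}
On the circle $|\tau|=a/4$, the bound follows from the power series when $x\le1$, and by estimating each term separately when $x\ge1$. The maximum principle extends it to the disc.

\end{document}
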